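\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PGL}{\mathcal{PGL}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\SAf}{\mathcal{SA}}
\newcommand{\SE}{\mathcal{SE}}
\newcommand{\SO}{\mathcal{SO}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\title{Differential signatures of algebraic curves without genericity}
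\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kogan, Ruddy and Vinzant proved that, for every closed subgroup $G$ of the projective group of positive dimension, a pair of rational differential invariants defines signatures that classify generic plane curves up to $G$-equivalence. We remove the genericity assumption. One pair, of the optimal order $\dim G$, classifies all irreducible curves of degree at least three. Conics are classified as well, except for two parabolas under one three-dimensional group, and no rational differential invariant of any order separates those two. We bound the degree of the signature linearly in the degree and genus of the curve, with equality for generic curves. We also prove a real version of the classification and answer a question of these authors about real classifying invariants. Finally, for an arbitrary algebraic group action on a smooth variety, $p+1$ piecewise rational invariants classify all non-homogeneous $p$-dimensional subvarieties. The word ``piecewise'' cannot be dropped, even for space curves.
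\end{abstract}

\section{Introduction}

Given a group $G$ of transformations of the plane and two curves, the equivalence problem asks whether an element of $G$ carries one curve onto the other. The signature method evaluates two differential invariants along each curve and compares the plane curves that they trace out. It goes back to Cartan, and was developed for smooth curves in \cite{CO,FO}. If the curves are algebraic and the invariants are rational, then the signatures are algebraic and can be compared by elimination \cite{BKH} or numerically \cite{DR}. See \cite{Kog} for a survey.

The general theorem in this area is due to Kogan, Ruddy and Vinzant \cite[Theorem 2.37]{KRV}. For every closed subgroup $G\subset\PGL(3)$ of dimension $r>0$ there is a pair of rational invariants of order at most $r$ whose signatures classify the \emph{generic} curves of degree $d$, provided that $\binom{d+2}{2}-2\geq r$. The curves left out are called exceptional. They have been determined by direct computation for particular pairs of invariants of several classical groups; see \cite{BKH}, \cite[Proposition 4.5]{KRV} and \cite{Ru}. For other groups the theorem does not say whether a given curve is covered. Our main result settles this for every group and every irreducible curve other than a line.

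\begin{result}\label{res1}
Let $G\subset\PGL(3)$ be a closed subgroup of dimension $r>0$. There is a pair of rational differential invariants of order at most $r$ that restrict to rational functions on \emph{every} irreducible curve of degree at least three, and whose signatures classify all of these curves. The order cannot be lowered. See Theorem~\ref{thm-affine}.

If the invariants are regarded as maps to $\PP^1$, then every classifying pair classifies all irreducible curves of degree greater than one, with exactly one exception up to conjugacy. The exception consists of the classes of $y=x^2$ and $y=x^2+x$ under the group
\begin{equation}\label{eq-Gstar}
G_*=\{(x,y)\mapsto(\lambda x+a,\ \lambda^2y+2\lambda ax+b)\}.
\end{equation}
No rational differential invariant of any order separates these two classes. See Theorem~\ref{thm-main} and Proposition~\ref{prop-exception}.
\end{result}

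The proof treats an equivalence class of curves as the solution set of a differential equation. If a curve has finitely many symmetries, the $(r-1)$-jets of its translates are dense in the jet space, so no degeneracy of order less than $r$ can affect it. A curve with infinitely many symmetries can lie in any special fiber of the lower invariant, and these curves need a separate argument.

The degree formula \cite[Theorem 3.8]{KRV} applies to non-exceptional curves, and it was evaluated there for generic curves under four classical groups. Result~\ref{res1} leads to a statement for all groups.

\begin{result}
For every $G$ and every classifying pair there are integers $a,b$ such that
\[
|\Sym(X,G)|\cdot\deg\Sig_X\leq ad+b(2g_X-2)
\]
for every curve $X$ of degree $d$ and geometric genus $g_X$ whose signature $\Sig_X$ is a curve in $\C^2$. Equality holds for generic curves of degree $d\geq\max(r,4)$. See Theorem~\ref{thm-degree}.
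\end{result}

For the projective group the bound is $72d+192(g_X-1)$. It equals the bound $96d^2-216d$ of \cite{KRV} for smooth curves and is smaller for every singular curve.

After \cite[Theorem 2.20]{KRV} it is asked whether the existence theorem for classifying invariants, or a modification of it, holds over $\R$.

\begin{result}
The literal real statement fails for the group of a real conic. However, for every real $G$ there is a real pair that separates generic real orbits of $r$-jets and whose real signatures classify all real curves of degree at least three. See Theorem~\ref{thm-real} and Example~\ref{ex-real}.
\end{result}

In higher dimensions, the separation of generic orbits of jets by rational invariants is part of the global Lie--Tresse theorem \cite{KL}. We classify all subvarieties, and keep the number of invariants as small as in the plane.

\begin{result}
Let an algebraic group of dimension $r\geq1$ act on a smooth variety. Finitely many piecewise rational invariants of order at most $r$ classify all irreducible $p$-dimensional subvarieties, and $p+1$ such invariants of order at most $r+1$ classify all non-homogeneous ones. With rational invariants this fails for curves in $\C^3$. See Theorem~\ref{thm-higher} and Proposition~\ref{prop-space}.
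\end{result}

Section~\ref{sec-plane} proves Result~\ref{res1}. Sections~\ref{sec-degree}, \ref{sec-real} and \ref{sec-higher} treat the degree, real curves and higher dimensions, respectively. Statement numbers in \cite{KRV} refer to its arXiv version.

\section{Invariants and signatures of arbitrary plane curves}\label{sec-plane}

In Section~\ref{ssec-ode} we attach a differential equation to an equivalence class. In Section~\ref{ssec-finite} we define signatures and classify the curves with finite symmetry group. The remaining curves are handled in Sections~\ref{ssec-toric} and~\ref{ssec-unip}, and the main theorems are assembled in Section~\ref{ssec-main}. Topological terms refer to the Zariski topology.

\subsection{The differential equation of an equivalence class}\label{ssec-ode}

We use the following form of Rosenlicht's theorem \cite[\S2.3]{PV}. Let an algebraic group $G$ act regularly on a complex variety $Z$. Then $Z$ has a dense open $G$-stable subset on which finitely many regular invariants separate all orbits. If $Z$ is irreducible, any finite generating set of $\C(Z)^G$ has this property, and the transcendence degree of $\C(Z)^G$ is the codimension of a general orbit.

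In this subsection $G$ is any algebraic group of dimension $r\geq1$, with identity component $G^0$, acting regularly on a smooth irreducible variety $M$. Fix $0<p<\dim M$. Let $J^n$ be the smooth irreducible variety of $n$-jets of $p$-dimensional submanifolds of $M$, and let $\pi\colon J^n\to J^{n-1}$ be the projection.

For an irreducible closed subvariety $X$ of dimension $p$, let $j^n_X\colon X_{\rm reg}\to J^n$ be the jet map and $X^{(n)}$ its image. If $z\in X^{(n)}$ and $n\geq1$, the tangent space $R_z$ of $X^{(n-1)}$ at $\pi(z)$ depends only on $z$. We write $X\cong_GY$ if $Y=gX$ for some $g\in G$, and put
\[
\Sym(X,G)=\{g\in G\mid gX=X\},\qquad E_n(X)=\overline{G\cdot X^{(n)}}\subset J^n .
\]
The group $G$ permutes the irreducible components of $E_n(X)$ transitively. The next lemma is an algebraic version of Cartan's stabilization argument; compare \cite{FO}.

\begin{lemma}\label{lem-ode}
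Let $m=r-\dim\Sym(X,G)$, and let $Y$ be an irreducible closed subvariety of dimension $p$.
\begin{itemize}
\item[(a)] For all $n\geq0$ we have $p+\min(n+1,m)\leq\dim E_n(X)\leq p+m$.
\item[(b)] For $n\geq\max(m,1)$ there is a dense open $G$-stable subset $\UU\subset E_n(X)$, contained in $G\cdot X^{(n)}$, with the following property. If $Y^{(n)}\subset E_n(X)$ and $j^n_Y(q')=g\cdot j^n_X(q)\in\UU$, then $Y=gX$.
\item[(c)] For $n\geq m$, we have $X\cong_GY$ if and only if $E_n(X)=E_n(Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $E_n=E_n(X)$. The map $G\times X_{\rm reg}\to E_n$, $(g,q)\mapsto g\cdot j^n_X(q)$, is dominant, and its nonempty fibers have dimension at least $\dim\Sym(X,G)$. This gives the upper bound in (a).

Suppose that $n\geq1$ and $\dim E_n=\dim E_{n-1}$. Then $\pi\colon E_n\to E_{n-1}$ is dominant and generically finite. Choose a dense open $G$-stable $\UU\subset E_n$, contained in $G\cdot X^{(n)}$, such that for $z\in\UU$ both varieties are smooth at $z$ and $\pi(z)$, and $d\pi\colon T_zE_n\to T_{\pi(z)}E_{n-1}$ is an isomorphism. If $Y^{(n)}\subset E_n$, then the tangent space of $Y^{(n)}$ at a point $z\in\UU$ is $(d\pi)^{-1}(R_z)$. This applies to the translates of $X$, whose jets cover $\UU$.

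The planes $(d\pi)^{-1}(R_z)$ therefore form a distribution of rank $p$ on $\UU$, with integral manifolds $Y^{(n)}\cap\UU$ and $(gX)^{(n)}\cap\UU$. Two $p$-dimensional integral manifolds through one point agree near it. By irreducibility, the conclusion of (b) holds for this $n$. In particular, the fiber of $G\times X_{\rm reg}\to E_n$ over $j^n_X(q)\in\UU$ is $\{(g,g^{-1}q)\mid g\in\Sym(X,G)\}$, so $\dim E_n=p+m$.

Thus $\dim E_n$ increases strictly until it reaches $p+m$. If $m>0$, then $X$ is not $G^0$-stable and $\dim E_0\geq p+1$. This proves (a). For $n\geq\max(m,1)$, part (a) gives $\dim E_n=\dim E_{n-1}$, which proves (b).

Equivalent subvarieties clearly have the same $E_n$. Conversely, if $E_n(Y)=E_n$ and $n\geq\max(m,1)$, then $Y^{(n)}$ meets $\UU$ and (b) applies. If $n=m=0$, then $E_0$ is a finite union of translates of $X$, and $Y$ is one of them.
\end{proof}

\subsection{Signatures and curves with finite symmetry group}\label{ssec-finite}

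From here through Section~\ref{sec-real}, we take $M=\PP^2$ and $p=1$, and $G\subset\PGL(3)$ is closed of dimension $r>0$. A \emph{curve} is an irreducible plane curve of degree greater than one. The fixed points of a nontrivial projective transformation lie in finitely many lines, so $\Sym(X,G)$ acts faithfully on $X$.

The variety $J^n$ has dimension $n+2$ and local coordinates $x,y,y',\dots,y^{(n)}$. The fibers of $\pi\colon J^n\to J^{n-1}$ are projective lines for $n=1$ and affine lines for $n\geq2$. By \cite[Theorems 2.17 and 2.20]{KRV} there are algebraically independent invariants $K_1,K_2$ with
\[
\C(J^{r-1})^G=\C(K_1),\qquad \C(J^r)^G=\C(K_1,K_2),
\]
and such pairs are exactly the \emph{classifying pairs} of \cite{KRV}. We fix an arbitrary one.

We regard a rational invariant $K$ on $J^n$ as a rational map to $\PP^1$. Its indeterminacy locus is $G$-stable and has codimension at least two. We say that $K$ is \emph{defined} on $X$ if this locus does not contain $X^{(n)}$. We say that $K$ is \emph{finite} on $X$ if, in addition, $K|_X=K\circ j^n_X$ is not identically $\infty$.

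\begin{definition}\label{def-sig}
If $K_1|_X$ is defined and non-constant, the \emph{signature} $\Sig_X$ is the closure in $\PP^1\times\PP^1$ of the image of $\sigma_X=(K_1|_X,K_2|_X)$. If $K_1|_X$ is a constant $c\in\PP^1$, we put $\Sig_X=\{c\}$. If $K_1$ is not defined on $X$, we put $\Sig_X=\emptyset$.
\end{definition}

Equivalent curves have the same signature. If $\Sym(X,G)$ is infinite, it has a dense orbit in $X$, so every invariant defined on $X$ is constant there. By Theorem~\ref{thm-finite} below, the first case of the definition therefore occurs exactly when $\Sym(X,G)$ is finite, and $K_2$ is then defined on $X$.

\begin{lemma}\label{lem-sep}
There is a dense open $G$-stable subset $V\subset J^{r-1}$ with the following properties.
\begin{itemize}
\item[(a)] $K_1$ is regular on $V$ and separates its orbits, and the stabilizers $G_v$, $v\in V$, are finite.
\item[(b)] $K_2$ is defined at every point of $\pi^{-1}(V)$. On the projective line that completes $\pi^{-1}(v)$, it is the quotient map by $G_v$.
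\end{itemize}
In particular, $(K_1,K_2)$ separates all orbits in $\pi^{-1}(V)$.
\end{lemma}

\begin{proof}
Part (a) is Rosenlicht's theorem, since $\dim J^{r-1}=r+1$. Let $W\subset J^r$ be a dense open $G$-stable set on which the pair separates orbits. The indeterminacy locus of $K_2$ has dimension at most $r$, so its projection is not dense in $J^{r-1}$. Shrink $V$ so that it avoids this projection and lies in $\pi(W)$.

Two points of $\pi^{-1}(v)$ are $G$-equivalent exactly when they are $G_v$-equivalent. Hence $K_2$ induces a morphism $\PP^1/G_v\to\PP^1$ that is injective on a dense open set. Such a morphism is an isomorphism.
\end{proof}

\begin{theorem}\label{thm-finite}
Suppose that $\Sym(X,G)$ is finite. Then $K_1$ and $K_2$ are defined on $X$, and $K_1|_X$ is not constant. Let $Y$ be a curve with $\Sig_Y=\Sig_X$. For all but finitely many $s\in\Sig_X$ and all $q\in X$, $q'\in Y$ with $\sigma_X(q)=\sigma_Y(q')=s$, there is a unique $g\in G$ with $g\cdot j^r_X(q)=j^r_Y(q')$, and $gX=Y$. In particular, $X\cong_GY$, and $\sigma_X$ has degree $|\Sym(X,G)|$ onto $\Sig_X$.
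\end{theorem}

\begin{proof}
By Lemma~\ref{lem-ode}(a), $E_{r-1}(X)=J^{r-1}$. So $X^{(r-1)}$ lies in no proper closed $G$-stable set. It therefore meets $V$ and is not contained in a fiber of $K_1$, which proves the first claim. The same holds for $Y$, whose symmetry group is finite because $K_1|_Y$ is not constant.

For all but finitely many $s$, the jets $j^r_X(q)$ and $j^r_Y(q')$ lie over $V$, so they are $G$-equivalent by Lemma~\ref{lem-sep}. Hence $Y^{(r)}\subset E_r(X)$. After excluding finitely many more values of $s$, these jets lie in the set $\UU$ of Lemma~\ref{lem-ode}(b). Then every $g$ that carries one to the other satisfies $gX=Y$.

Two such elements differ by a symmetry of $X$ fixing $q$, and only finitely many points of $X$ are fixed by a nontrivial symmetry. This gives uniqueness. Taking $Y=X$ shows that a general fiber of $\sigma_X$ is a free orbit of $\Sym(X,G)$.
\end{proof}

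\subsection{Curves of toric type}\label{ssec-toric}

Suppose that $\Sym(X,G)$ is infinite. Then $X$ is the closure of an orbit of each one-dimensional connected subgroup $H\subset\Sym(X,G)$. These are algebraic $W$-curves in the sense of Klein and Lie; see also \cite[\S8]{BM}.

If $H$ is a torus with a repeated weight on $\C^3$, or is generated by a matrix of square zero, its orbits lie in lines. So either $H$ is a torus with three distinct weights, or $H$ is \emph{regular unipotent}, that is, generated by a nilpotent matrix of rank two. In the second case $X$ is a conic.

We say that $X$ has \emph{unipotent type} if $\Sym(X,G)$ contains a regular unipotent subgroup, and \emph{toric type} otherwise. For toric type, $\Sym(X,G)^0$ is a torus acting faithfully on a curve, so it has dimension one. Let $D=\{(x,y)\mapsto(\lambda x,\mu y)\}$ be the diagonal torus.

\begin{lemma}\label{lem-weights}
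If $\deg X\geq3$ and $\Sym(X,G)$ is infinite, then $\Sym(X,G)$ is a one-dimensional torus $T$ whose weights are distinct and not in arithmetic progression. In coordinates in which $T\subset D$, its normalizer in $\PGL(3)$ is $D$.
\end{lemma}

\begin{proof}
The curve has toric type. Put $T=\Sym(X,G)^0\subset D$. If the weights were in arithmetic progression, $X$ would be a conic. An element normalizing $T$ permutes the three weights by a map $\omega\mapsto\pm\omega+\text{const}$. The minus sign would force an arithmetic progression, so the element is diagonal. Finally, a diagonal transformation that preserves a $T$-orbit in $\{xy\neq0\}$ belongs to $T$.
\end{proof}

\begin{proposition}\label{prop-toric}
The invariant $K_1$ is defined on every curve of toric type, and two such curves with the same value of $K_1$ are equivalent. Moreover, some point of $\PP^1$ is not the value of $K_1$ on any curve of toric type.
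\end{proposition}

\begin{proof}
For $X$ of toric type, $E_{r-1}(X)$ is a divisor in $J^{r-1}$ by Lemma~\ref{lem-ode}(a). So $K_1$ is defined on $X$. By Lemma~\ref{lem-ode}(c), the divisors of inequivalent curves have no common component.

Assume that a curve of toric type exists. Choose a maximal torus $T$ of $G$ containing its symmetry torus, and coordinates in which $T\subset D$. Since $T$ has distinct weights, its centralizer in $\PGL(3)$ is $D$. Hence $T=(G\cap D)^0$, the normalizer $N$ of $T$ in $G$ normalizes $D$, and $\Gamma=N/T$ is finite. We define curve germs $X_c$ at points $q_c$, for $c$ in a rational curve $C$.
\begin{itemize}
\item[(i)] If $\dim T=1$, then $T$ is the kernel of a monomial $x^ay^b$ with $aa'+bb'=1$ for some integers $a',b'$. Put $C=\C^*$, $X_c=\{x^ay^b=c\}$ and $q_c=(c^{a'},c^{b'})$.
\item[(ii)] If $T=D$, put $C=\PP(\Lie D)=\PP^1$ and $q_c=(1,1)$. Let $X_c$ be the orbit germ $y=x^c$ of the one-parameter analytic subgroup with direction $c$.
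\end{itemize}
In both cases $\Gamma$ acts on $C$, and $\varphi(c)=j^{r-1}_{X_c}(q_c)$ is a morphism with $\varphi(\Gamma c)\subset G\cdot\varphi(c)$. Maximal tori of $G$ are conjugate, so every curve of toric type is equivalent to the closure of some $X_c$. In case (ii) this $c$ is rational.

\emph{Step 1: for all but finitely many $c$, the elements of $\Lie G$ tangent to $X_c$ form a line, spanned by an element of $\Lie T$ with distinct eigenvalues.} In case (i) this holds for one $c$ by assumption, hence for almost all $c$ by semicontinuity.

In case (ii), parametrize $X_c$ in homogeneous coordinates by $x_i=e^{\omega_it}$. It is given by $\sum m_i\log x_i=0$, where $\sum m_i=\sum m_i\omega_i=0$. The field $\sum a_{ij}x_i\,\partial/\partial x_j$ is tangent to it exactly when
\[
\sum_j a_{jj}m_j+\sum_{i\neq j}a_{ij}m_je^{(\omega_i-\omega_j)t}\equiv0 .
\]
For almost all $c$, each $m_j$ is nonzero and the six differences $\omega_i-\omega_j$ are distinct and nonzero. Then $a_{ij}=0$ for $i\neq j$, and the remaining equation defines a line modulo scalar matrices.

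\emph{Step 2: $\varphi^{-1}(Z)$ is finite for every proper closed $G$-stable $Z\subset J^{r-1}$.} Let $c,c'$ satisfy Step 1, and let $g\in G$ carry a germ of $X_c$ onto a germ of $X_{c'}$. Then $g$ conjugates one of the two lines to the other. So $g$ normalizes $D$, hence $T$, and $c'\in\Gamma c$.

It follows that the family contains infinitely many inequivalent curves of toric type. Only finitely many of their divisors lie in $Z$. Since each $X_c$ is an orbit, $\varphi(c)\in Z$ implies $X_c^{(r-1)}\subset Z$. Hence $\varphi(C)\not\subset Z$, and the claim follows.

\emph{Step 3.} Let $k$ be the order of $K_1$. Let $Z$ be the union of the complement of $V$ and the locus where the derivative of $K_1$ along the fibers of $J^k\to J^{k-1}$ vanishes. For $k=0$, use the locus $dK_1=0$ instead. By Step 2, $f=K_1\circ\varphi$ is a rational function on $C$. It is $\Gamma$-invariant.

Let $c,c'\notin\varphi^{-1}(Z)$ satisfy Step 1, and suppose that $f(c)=f(c')$. Then $g\varphi(c)=\varphi(c')$ for some $g\in G$. The germs $gX_c$ and $X_{c'}$ have the same $k$-jet, and both satisfy the equation $K_1=f(c)$. If $k\geq1$, this equation can be solved for the highest derivative near that jet. If $k=0$, it defines a smooth curve germ. In either case the two germs coincide, and $c'\in\Gamma c$ by the argument of Step 2.

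Thus $f$ induces a birational map, and hence an isomorphism, $\overline C/\Gamma\to\PP^1$, where $\overline C=\PP^1$ is the completion of $C$. So $f$ separates \emph{all} orbits of $\Gamma$. If $X_c$ has toric type, then $K_1$ is defined at $\varphi(c)$ by homogeneity, and its value on $X_c$ is $f(c)$. This proves the separation claim. The value $f(0)$ is missed in case (i). In case (ii), $\Gamma$ acts by permuting the homogeneous coordinates and preserves $\PP^1(\Q)$, so $f(\sqrt2)$ is missed.
\end{proof}

\subsection{Conics of unipotent type}\label{ssec-unip}

Put $w=y-x^2$, and consider the following subgroups of $\PGL(3)$, where $\gcd(i,j)=1$:
\begin{align*}
U_1&=\{(x,w)\mapsto(x+a,w)\}, & U_2&=\{(x,w)\mapsto(x+a,w+b)\},\\
U_3&=\{(x,y)\mapsto(x+a,y+cx+b)\}, & T_{i,j}&=\{(x,y)\mapsto(\lambda^ix,\lambda^jy)\}.
\end{align*}
Then $B=U_3D$ is a Borel subgroup, and $G_*=U_2T_{1,2}$. The normalizers of $U_1$ and $U_2$ in $\PGL(3)$ are $U_2T_{1,2}$ and $U_3T_{1,2}$, respectively. We write $\SO(3)$ for the group of the conic $w=0$, and $\Af(2)$, $\SAf(2)$ for the affine and special affine groups.

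\begin{proposition}\label{prop-unip}
Let $X$ have unipotent type, and let $\Sig_Y=\Sig_X$. Then $X\cong_GY$, unless in suitable coordinates $G=G_*$ and $X,Y$ are equivalent, in some order, to $w=0$ and $w=x$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm-finite}, $\Sym(Y,G)$ is infinite. Assume first that $G$ is connected. It contains a regular unipotent subgroup. We claim that, up to conjugacy and projective duality, $G$ either contains $B$ or appears in Table~\ref{tab}.

If $G$ is solvable, we may assume that $U_1\subset G\subset B$. Write $G=UT$, with $U$ the unipotent radical and $T$ a torus. The only connected groups between $U_1$ and $U_3$ are $U_1,U_2,U_3$. If $U$ is $U_1$ or $U_2$, then $T$ is trivial or conjugate to $T_{1,2}$ in the normalizer of $U$. If $U=U_3$, we may take $T$ to be trivial, $T_{i,j}$ or $D$.

If $G$ is not solvable and is irreducible on $\C^3$, it is $\SO(3)$ or $\PGL(3)$. Otherwise, up to duality, $G\subset\Af(2)$ and its linear part contains $\mathrm{SL}_2$. Then $G$ contains either all translations or none. If it contains none, it is reductive, fixes an affine point, and has no regular unipotent subgroup. So $G$ is $\SAf(2)$ or $\Af(2)$, and the claim is proved. Duality identifies the non-inflectional $n$-jets, $n\geq2$, of the plane and the dual plane equivariantly. It therefore preserves signatures and symmetry groups, and we may disregard it.

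\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|l|}\hline
$G$ & $L$ & Unipotent type: value of $L$ & Toric type: value of $L$\\\hline
$U_1$ & $w$ & $w=c$: $c$ & none\\
$U_2$ & $w'$ & $w=cx$: $c$ & none\\
$U_3$, $U_3T_{1,2}$ & $y''$ & $y=cx^2$, $c\neq0$: $2c$ & none\\
$U_1T_{1,2}$ & $(w')^2/w$ & $w=0$: undefined; $w=1$: $0$ & $w=cx^2$: $4c$\\
$G_*$ & $w''$ & $w=0$: $0$; $w=x$: $0$ & $w=cx^2$: $2c$\\
$U_3T_{i,j}$, $j\neq2i$ & $(y'')^{j-3i}(y''')^{2i-j}$ & $y=x^2$: $0$ or $\infty$ & $y=cx^{j/i}$: not $0,\infty$\\
$\SAf(2)$ & $\frac{(3y''y^{(4)}-5(y''')^2)^3}{(y'')^8}$ & $y=x^2$: $0$ & $xy=c$: not $0$\\
$\SO(3)$ & $\frac{(y'')^2w^3}{((w')^2+4w)^3}$ & $w=0$: undefined; $w=1$: $\frac1{16}$ & $w=cx^2$: $\frac{1}{16(1+c)}$\\\hline
\end{tabular}
\caption{Curves with infinite symmetry group. In the last column $c\neq0$, and parameter values that give lines are excluded.}\label{tab}
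\end{table}

Every regular unipotent subgroup of $G$ is conjugate into the maximal unipotent subgroup $U_1$, $U_2$ or $U_3$ of $G$. The corresponding invariant conics are $w=c$, $w=cx+b$ and $y=cx^2+bx+a$, respectively.

If $G\supset B$, these conics form a single class, and we show that $K_1$ is not defined on it. A general jet is $B$-equivalent to the jet at the origin of some curve $y=x^2+\sum_{n\geq3}a_nx^n$. The torus $T_{1,2}$ multiplies $a_n$ by $\lambda^{2-n}$. So the jet of $y=x^2$ at the origin lies in the closure of a general orbit. If $K_1$ were defined there, it would be constant. Since $K_1$ is defined on curves of toric type, the proposition holds for these groups.

For each remaining group, the third column of Table~\ref{tab} lists the conics above up to equivalence. The fourth column lists the orbits of a maximal torus that have toric type. The function $L$ is a non-constant invariant of order less than $r$. For the solvable groups this is immediate, and for $\SAf(2)$ the function $L$ is a multiple of the cube of the equi-affine curvature. The group $\SO(3)$ is generated by $U_1T_{1,2}$ and the involution $(x,y)\mapsto(x/y,1/y)$. With $\delta=y-xy'$, this involution multiplies $w$, $y''$ and $(w')^2+4w$ by $y^{-2}$, $-y^3\delta^{-3}$ and $\delta^{-2}$, so it fixes $L$. The listed values are obtained by substitution.

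We have $L=\psi\circ K_1$ for a finite morphism $\psi\colon\PP^1\to\PP^1$. Since $J^{r-1}$ is normal, $L$ and $K_1$ have the same indeterminacy locus. So $L$ is either undefined on both $X$ and $Y$ or has the same value on them. The table shows that $X\cong_GY$, apart from the stated exception.

Now let $G$ be arbitrary, and let $K_1^0$ be the lower classifying invariant of $G^0$. The finite group $G/G^0$ acts on $\C(K_1^0)$ by M\"obius transformations, and $K_1$ is the composite of $K_1^0$ with the quotient map. After translating $X$ by an element of $G$, we may therefore assume that $X$ and $Y$ have the same $G^0$-signature. The connected case finishes the proof unless $G^0=G_*$. But the normalizer of $G_*$ lies in $U_3T_{1,2}$, and $T_{1,2}$ is its own normalizer in the non-abelian two-dimensional group $U_3T_{1,2}/U_2$. Hence $G^0=G_*$ implies $G=G_*$.
\end{proof}

\begin{proposition}\label{prop-exception}
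The parabolas $y=x^2$ and $y=x^2+x$ are not $G_*$-equivalent. A rational differential invariant of $G_*$, of any order, is either undefined on both or takes the same constant value on both.
\end{proposition}

\begin{proof}
Use coordinates $x,w,w_1,\dots,w_n$ on $J^n$, where $w_j=w^{(j)}$ and $n\geq2$. The group translates $x$ and $w$, and multiplies $w_j$ by $\lambda^{2-j}$. It preserves the condition $w_1=0$, so the curves $w=0$ and $w=x$ are inequivalent. Every rational invariant has the form
\[
K=R(w_2,\ w_1w_3,\ \dots,\ w_1^{n-2}w_n),
\]
where $R$ is the restriction of $K$ to the slice $x=w=0$, $w_1=1$. All arguments of $R$ vanish on both curves.

If $K$ is defined on $w=x$, then by homogeneity it is defined at the jet at the origin, so $R$ is defined at $0$. Then $K$ equals $R(0)$ on both curves. If $K$ is defined on $w=0$, then it is defined on $w=\varepsilon x$ for small $\varepsilon\neq0$, and this curve is equivalent to $w=x$.
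\end{proof}

\subsection{The classification theorems}\label{ssec-main}

Theorem~\ref{thm-finite} and Propositions~\ref{prop-toric} and~\ref{prop-unip} together prove the following.

\begin{theorem}\label{thm-main}
Let $G\subset\PGL(3)$ be closed of positive dimension, and fix any classifying pair. For irreducible curves $X,Y$ of degree greater than one,
\[
X\cong_GY\quad\Longleftrightarrow\quad\Sig_X=\Sig_Y .
\]
The only exception is that, in suitable coordinates, $G=G_*$ and $X,Y$ are equivalent, in some order, to $y=x^2$ and $y=x^2+x$.
\end{theorem}

In \cite{KRV} the signature is a subset of $\C^2$. To obtain a theorem in that setting we normalize the pair. The $\PP^1$-bundle that completes $J^r\to J^{r-1}$ has a $G$-invariant rational section $\tau$. For $r\geq2$ it is the section at infinity, and for $r=1$ it is the direction of the $G^0$-orbits.

The composite $K_2\circ\tau$ is invariant, so it is either $\infty$ or a rational function $\beta(K_1)$. In the second case we replace $K_2$ by $1/(K_2-\beta(K_1))$. We call the resulting classifying pair \emph{normalized}. Since $G_v$ fixes $\tau(v)$, Lemma~\ref{lem-sep}(b) shows that $\tau(v)$ is then the only pole of $K_2$ on a general completed fiber.

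\begin{theorem}\label{thm-affine}
Let $G\subset\PGL(3)$ be closed of dimension $r>0$. There is a classifying pair that is finite on every irreducible curve of degree at least three. Two such curves $X,Y$ are $G$-equivalent if and only if the images of $(K_1,K_2)|_X$ and $(K_1,K_2)|_Y$ have the same closure in $\C^2$. No family of rational invariants of order less than $r$ has this property.
\end{theorem}

\begin{proof}
Start with a normalized pair. The poles of $K_2$ on $J^r$ lie on $\pi^{-1}(\Delta)$, for a $G$-stable divisor $\Delta\subset J^{r-1}$, and on the closure of the section $\tau$ if $r=1$. If $\Sym(X,G)$ is finite, then $X^{(r-1)}\not\subset\Delta$, and $X$ is not tangent to the $G^0$-orbits when $r=1$. So both invariants are finite on $X$. It remains to consider curves of toric type of degree at least three, and we assume that one exists.

Let $r\geq2$. By Proposition~\ref{prop-toric}, after a M\"obius transformation $K_1$ is finite on all curves of toric type. Only finitely many classes of these curves satisfy $E_{r-1}(X)\subset\Delta$. Let $c_1,\dots,c_l$ be their values of $K_1$, and multiply $K_2$ by a high power of $\prod_i(K_1-c_i)$. The pair is still normalized and classifying. The new divisor $\Delta$ contains no $E_{r-1}(X)$ with $X$ of toric type. Being $G$-stable, it contains no such $X^{(r-1)}$ either. So $K_2$ is finite on these curves.

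Let $r=1$. By Lemma~\ref{lem-weights} we may assume that $G\subset D$. Let $K_1$ be a monomial that generates $\C(x,y)^G$, and put $K_2=y/(xy'-\sqrt2\,y)$. This pair is classifying, because $xy'/y$ is invariant and generates $\C(J^1)$ over $\C(x,y)$. It is finite on all curves, because $xy'=\sqrt2\,y$ has no algebraic solution curve that meets $\{xy\neq0\}$.

In either case the closure of the image in $\C^2$ is invariant under equivalence and determines $\Sig_X$. So Theorem~\ref{thm-main} gives the classification.

Finally, invariants of order less than $r$ are functions of $K_1$, which is non-constant on every curve with finite symmetry group. They give the same signature to all of these curves, for instance to a smooth quartic and a smooth quintic.
\end{proof}

\section{The degree of the signature for an arbitrary group}\label{sec-degree}

We now combine Theorem~\ref{thm-finite} with Halphen's count of the points of a curve that satisfy a differential equation; see \cite{CK,MS} for modern accounts. Singular curves are handled by passing to parametrized jets, as in the theory of invariant jet differentials \cite{Dem}. When $\Sym(X,G)$ is finite and $K_2$ is finite on $X$, we write $\deg\Sig_X$ for the degree of the signature as a curve in $\C^2$.

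\begin{theorem}\label{thm-degree}
For every classifying pair there are integers $a,b$ with the following property. Let $X$ be a curve of degree $d$ and geometric genus $g_X$, with finite symmetry group, on which $K_2$ is finite. Then
\[
|\Sym(X,G)|\cdot\deg\Sig_X\leq ad+b(2g_X-2).
\]
For a generic curve of degree $d\geq\max(r,4)$ equality holds, and $\deg\Sig_X=bd^2+(a-3b)d$.
\end{theorem}

\begin{proof}
Let $P$ be the least effective divisor on $J^r$ such that $1,K_1,K_2$ give sections $s_0,s_1,s_2$ of $\mathcal O(P)$. Their common zero set $Z$ has codimension at least two. The variety $J^r$ is an iterated affine bundle over $J^1=\PP(T\PP^2)$. Its Picard group is therefore generated by the pullback $H$ of $\mathcal O(1)$ and the dual $\Omega$ of the tautological tangent line. Write $\mathcal O(P)=H^a\otimes\Omega^b$.

Let $\tilde J$ be the smooth variety of $r$-jets of parametrized germs $\gamma\colon(\C,0)\to\PP^2$. The open set $\gamma'(0)\neq0$ maps to $J^r$, and $\gamma'(0)$ trivializes the pullback of $\Omega$ on it. So each $s_i$ gives a section of $H^a$ on this open set. The complement has codimension two, so the section extends to $\tilde J$.

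Let $\nu\colon\tilde X\to\PP^2$ be the normalization of $X$. Evaluating the extensions on the jets of $\nu$ in local coordinates shows that the $s_i$ pull back to holomorphic sections of $\nu^*\mathcal O(a)\otimes\omega_{\tilde X}^{b}$, even at singular branches. This bundle has degree $ad+b(2g_X-2)$. Since $K_1$ and $K_2$ are finite on $X$, the pullback of $s_0$ is nonzero. The three sections define $\sigma_X$, which has degree $|\Sym(X,G)|$ by Theorem~\ref{thm-finite}. If $\mathcal B_X\geq0$ is their common zero divisor, we obtain
\[
|\Sym(X,G)|\cdot\deg\Sig_X=ad+b(2g_X-2)-\deg\mathcal B_X .
\]

For $d\geq r$, containing a given $r$-jet imposes $r+1$ independent conditions on curves of degree $d$. Since $\dim Z\leq r$, a generic curve has no jet in $Z$. For $d\geq4$ it is also smooth and has no nontrivial symmetry, and the same count at a single general jet shows that $K_2$ is finite on it. Hence $\mathcal B_X=0$ and $2g_X-2=d(d-3)$.
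\end{proof}

\begin{corol}
For the classifying pairs of \cite[Theorem 4.4]{KRV} and every curve with finite symmetry group, $|\Sym(X,G)|\cdot\deg\Sig_X$ is at most
\[
\begin{array}{c|c|c}
\SE(2)&\SAf(2)\text{ and }\Af(2)&\PGL(3)\\\hline
12d+12(g_X-1)&24d+48(g_X-1)&72d+192(g_X-1)
\end{array}
\]
where $\SE(2)$ is the special Euclidean group.
\end{corol}

\begin{proof}
In these pairs the denominator of $K_2$ has order less than $r$, so $K_2$ is finite on such curves. By \cite[Theorem 4.13]{KRV}, the generic degrees for $d\geq4$ are $6d^2-6d$, $24d^2-48d$ and $96d^2-216d$. Comparing with Theorem~\ref{thm-degree} gives $(a,b)=(12,6)$, $(24,24)$ and $(72,96)$.
\end{proof}

\section{Signatures of real curves}\label{sec-real}

In this section we prove the real classification theorem, and then show that the lower invariant need not separate real orbits. Let $G$ be defined over $\R$. A \emph{real curve} is a curve defined over $\R$ that has infinitely many real points.

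A classifying pair with real coefficients exists. The field $\C(J^{r-1})^G$ is the complexification of its real subfield, and the latter has one generator $K_1$ by L\"uroth's theorem. Choose $K_2$ normalized. The section $\tau$ is real, so the conjugate $\overline{K_2}$ is also normalized. Hence $\overline{K_2}=\alpha K_2+\beta$ with $\alpha,\beta\in\C(K_1)$. At least one of $K_2+\overline{K_2}$ and $i(K_2-\overline{K_2})$ is then a real generator of $\C(J^r)^G$ over $\C(K_1)$.

Fix a real classifying pair. If $\Sym(X,G)$ is finite, let $\Sig_X^\R$ be the image under $\sigma_X$ of the nonsingular real points of $X$. Otherwise put $\Sig_X^\R=\Sig_X$.

\begin{theorem}\label{thm-real}
Two real curves $X,Y$ of degree at least three are $G(\R)$-equivalent if and only if $\Sig^\R_X\cap\Sig^\R_Y$ is Zariski dense in both $\Sig_X$ and $\Sig_Y$. Moreover, $(K_1,K_2)$ separates the $G(\R)$-orbits on the real points of a dense open subset of $J^r$.
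\end{theorem}

\begin{proof}
Equivalent real curves have the same real signature, and it is dense in the complex one. Conversely, the density condition implies $\Sig_X=\Sig_Y$.

Suppose that the symmetry groups are finite. Then the real signatures have infinitely many common points. By Theorem~\ref{thm-finite}, there are real points $q\in X$ and $q'\in Y$ for which a unique $g\in G$ carries $j^r_X(q)$ to $j^r_Y(q')$, and $gX=Y$. The conjugate $\bar g$ also carries the first jet to the second, so $g=\bar g$.

Suppose that they are infinite. By Theorem~\ref{thm-main}, $gX=Y$ for some $g\in G$, and then $g^{-1}\bar g$ lies in the torus $T=\Sym(X,G)$ of Lemma~\ref{lem-weights}. Conjugation permutes the weights of $T$. It cannot reverse them, since they are not in arithmetic progression. So $T$ is split over $\R$. By Hilbert's Theorem 90, $gt$ is real for some $t\in T$.

For the last claim, note that the points of $J^r$ with trivial stabilizer form a constructible set. By Theorem~\ref{thm-finite}, this set is dense in $E_r(X)$ whenever $\Sym(X,G)$ is finite. These $E_r(X)$ are infinitely many distinct divisors, so the set contains a dense open subset, which we may take inside $\pi^{-1}(V)$. Two real jets in it with the same invariants are related by a unique $g\in G$, and this $g$ is real.
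\end{proof}

The degree restriction is needed. A real ellipse and a real hyperbola are equivalent under the complex affine group, so they have the same constant affine invariants.

\begin{example}\label{ex-real}
The definition of a real classifying pair in \cite{BKH,KRV} also requires $K_1$ to separate real orbits on a nonempty Zariski-open set of jets of some order less than $r$. For $G=\SO(3)$, the group of the real conic $y=x^2$, no such $K_1$ exists.

The group $G(\R)$ preserves the interior and the exterior of the conic. So it has two open orbits in the plane, and it preserves the sign of $w$. For $t\in\R$, consider the two real $2$-jets at $x=0$ with $(w,w',y'')=(\pm1,0,t)$. They lie in different real orbits, but the element $\lambda=i$ of $T_{1,2}$ exchanges them.

A general complex $2$-jet is equivalent to a jet of this form with $t\in\C$. So a given nonempty open subset of $J^2$ meets the complex orbit of these jets for almost all real $t$. Each real orbit is Zariski dense in its complex orbit, so the open set meets both real orbits. No rational invariant of order at most two separates them. In orders zero and one there are no non-constant invariants, and the sign of $w$ again distinguishes real orbits.
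\end{example}

\section{Signatures in higher dimensions}\label{sec-higher}

We return to the setting of Section~\ref{ssec-ode}. We first show that Theorem~\ref{thm-affine} has no literal analogue in dimension three, and then prove a substitute that holds for all actions.

\begin{proposition}\label{prop-space}
Let $\C^*$ act on $\C^3$ by $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,z)$. The curves $X=\{(z^3,0,z)\}$ and $Y=\{(0,z^3,z)\}$ are inequivalent and have trivial symmetry groups. Every rational differential invariant that is defined on both restricts to the same function of $z$ on them.
\end{proposition}

\begin{proof}
The first assertion is clear. For $\varepsilon\neq0$, the element $\lambda=\varepsilon$ carries $\{(z^3,\varepsilon z^3,z)\}$ to $\{(\varepsilon z^3,z^3,z)\}$ and preserves $z$. As $\varepsilon\to0$, the jets of these curves at a fixed $z$ converge to those of $X$ and $Y$. The second assertion follows by continuity.
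\end{proof}

\begin{definition}
A \emph{piecewise rational invariant} of order at most $n$ is a $G$-invariant function $J^n\to\C$ that is regular on each piece of a finite partition of $J^n$ into locally closed sets. It restricts to a rational function on every irreducible $p$-dimensional subvariety $X$. The \emph{signature} of $X$ for a tuple of such invariants is the closure of the image of the resulting rational map. We call $X$ \emph{homogeneous} if $\Sym(X,G)$ has a dense orbit in $X$.
\end{definition}

To reduce the number of invariants we store several algebraic functions in a single sum of logarithmic derivatives. The following residue argument is classical; compare \cite{Ax}.

\begin{lemma}\label{lem-residue}
Let $\LL$ be a finite extension of $\C(t_1,\dots,t_\rho)$, and let $\partial=\partial/\partial t_1$. Suppose that $\sum_k\alpha_k\,\partial h_k/h_k=0$, where $h_k\in\LL^*$ and the $\alpha_k\in\C$ are linearly independent over $\Q$. Then $\partial h_k=0$ for all $k$.
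\end{lemma}

\begin{proof}
View $\LL$ as a function field in one variable over the algebraic closure of $\C(t_2,\dots,t_\rho)$ in $\LL$. The differential $\sum\alpha_k\,dh_k/h_k$ is zero. Its residue at a place $\mathfrak p$ is $\sum\alpha_k\ord_{\mathfrak p}h_k$. So each $h_k$ has neither zeros nor poles, and lies in the constant field.
\end{proof}

\begin{theorem}\label{thm-higher}
Let an algebraic group $G$ of dimension $r\geq1$ act regularly on a smooth irreducible variety $M$, and let $0<p<\dim M$.
\begin{itemize}
\item[(a)] There are finitely many piecewise rational invariants of order at most $r$ whose signatures classify all irreducible closed $p$-dimensional subvarieties of $M$.
\item[(b)] There are $p+1$ piecewise rational invariants of order at most $r+1$ whose signatures classify all such subvarieties that are not homogeneous.
\end{itemize}
\end{theorem}

\begin{proof}
Equivalent subvarieties have equal signatures for any invariants, so we need only prove the converse.

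(a) By Rosenlicht's theorem and Noetherian induction, $J^r$ is a finite disjoint union of smooth locally closed $G$-stable sets $Z_i$, on each of which finitely many regular invariants separate orbits. Extend these invariants by zero, and add the function that equals $i$ on $Z_i$. We obtain a tuple $F=(f_1,\dots,f_N)$ of piecewise rational invariants that separates all orbits in $J^r$.

If $X$ and $Y$ have the same $F$-signature, then a general point of $Y^{(r)}$ is equivalent to a point of $X^{(r)}$, and conversely. So $E_r(X)=E_r(Y)$, and Lemma~\ref{lem-ode}(c) applies. Note also that if the $F$-signature of $X$ is a point, then the general jets of $X$ are all equivalent, and $X$ is homogeneous by Lemma~\ref{lem-ode}(b).

(b) Let $z\in J^{r+1}$, with $\pi(z)\in Z_i$. Suppose that $R_z$ is tangent to $Z_i$ and that the forms $df_j|_{R_z}$ are not all zero. Let $I=(i_1<\dots<i_\rho)$ index the lexicographically first basis of their span, so that $1\leq\rho\leq p$. Put $t_l=f_{i_l}$. For a polynomial $h$ in the $f_j$, let $\partial h(z)$ be the coefficient of $dt_1$ in the expansion of $dh|_{R_z}$ in this basis. List the functions
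\[
f_j,\qquad f_j-1,\qquad f_j+t_1,\qquad f_j+t_1-1\qquad(1\leq j\leq N)
\]
in a fixed order as $h_1,\dots,h_{4N}$. Let $A$ be the set of $k$ with $h_k(\pi(z))\neq0$, and call $\theta=(i,I,A)$ the \emph{type} of $z$.

There are finitely many types, and the jets of each type form a locally closed $G$-stable set. Choose numbers $\alpha_{\theta,k}\in\C$, one for each type $\theta$ and index $k$, that are jointly linearly independent over $\Q$. On jets of type $\theta$ define
\[
K_0=\sum_{k\in A}\alpha_{\theta,k}\frac{\partial h_k}{h_k},\qquad K_l=t_l\quad(1\leq l\leq\rho),\qquad K_l=0\quad(\rho<l\leq p).
\]
On jets without a type, set all $K_l=0$. These are $p+1$ piecewise rational invariants.

Let $X$ be non-homogeneous. Its $F$-signature is not a point, so its general jets have a common type $\theta_X$. The functions $t_1,\dots,t_\rho$ form a transcendence basis of the field $\LL_X$ generated by the $f_j|_X$. On this field $\partial=\partial/\partial t_1$. Hence $K_0|_X\in\LL_X$, and the signature $\Sig$ of $X$ for $(K_0,\dots,K_p)$ has dimension $\rho$.

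Let $Y$ be non-homogeneous with the same signature, and hence the same $\rho$. Embed $\LL_X$ and $\LL_Y$ over $\C(\Sig)$ in one finite extension $\LL$ of $\C(\Sig)$. In $\LL$ we have $K_l|_X=K_l|_Y$ for all $l$. In particular the $t_l$ agree, and so does $\partial$.

Apply Lemma~\ref{lem-residue} to the identity $K_0|_X-K_0|_Y=0$. If $\theta_X\neq\theta_Y$, it gives $\partial t_1=0$, since $t_1$ is one of the nonzero $h_k|_X$. This is absurd. So the types agree, and the lemma gives $\partial(h_k|_X/h_k|_Y)=0$ for all $k\in A$.

Fix $j$. At least one of $f_j|_X$ and $f_j|_X+t_1$ has nonzero derivative. Call it $u$, and let $v$ be its counterpart for $Y$. Both $u$ and $u-1$ are nonzero, so
\[
u=\lambda v,\qquad u-1=\mu(v-1),\qquad\text{where }\partial\lambda=\partial\mu=0 .
\]
Then $\partial v\neq0$ and $(\lambda-\mu)v=1-\mu$, which forces $\lambda=\mu=1$. Thus $f_j|_X=f_j|_Y$ in $\LL$ for all $j$. The $F$-signatures of $X$ and $Y$ therefore have the same ideal, and $X\cong_GY$ by (a).
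\end{proof}

The number $p+1$ is the least for which a $p$-dimensional signature can be a proper subvariety. In particular, a non-homogeneous curve in a variety of any dimension is determined by a \emph{plane} signature curve. On a dense open subset of $J^{r+1}$ the invariants in (b) are rational. So $p+1$ rational invariants classify all non-homogeneous subvarieties that do not satisfy one fixed nontrivial differential equation.

Homogeneous subvarieties must be excluded in (b). Under translations, the classes of lines in $\C^4$ form a $\PP^3$, and their signatures would be points of $\C^2$.

\section{Discussion and open questions}

Theorem~\ref{thm-main} and Proposition~\ref{prop-exception} determine exactly which plane curves of degree greater than one can be told apart by signatures. Two questions remain in higher dimensions.

The order in Theorem~\ref{thm-higher}(b) is one more than in the plane. \emph{We do not know whether $p+1$ invariants of order $r$ always suffice.}

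The obstruction in Proposition~\ref{prop-space} is that the space of orbits of jets is not separated. \emph{It would be useful to characterize the actions for which a single tuple of rational invariants classifies all subvarieties with finite symmetry group.} The action of $\PGL(n+1)$ on curves in $\PP^n$ is a natural first case.

\end{document}
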